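\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\inj}{\hookrightarrow}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
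\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Griffiths' conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\begin{document}
\title{Incidence equivalence and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cycles, Abel-Jacobi map, standard conjectures}
\subjclass[2020]{14C25, 14C30, 14K30}

\begin{abstract}
Griffiths conjectured that incidence equivalence and Abel-Jacobi equivalence agree up to torsion on algebraically trivial cycles. We prove that this conjecture is equivalent to Grothendieck's standard conjectures over $\C$. More precisely, its case of $k$-cycles on varieties of dimension $2k+2$ implies, for all varieties, Griffiths' conjecture for cycles of dimension $\le k$ or codimension $\le k+2$, the equality of homological and numerical equivalence for cycles of dimension $\le k$, the Lefschetz standard conjecture in degrees $\le k$, and the variational Hodge conjecture in codimension $\le k$.
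\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective complex variety of dimension $d$, and let $CH^i_\alg(X)\subseteq CH^i(X)$ be the group of algebraically trivial cycle classes of codimension $i$. If $B$ is another smooth projective variety, intersecting on $X\times B$ and pushing forward to $B$ gives the \emph{incidence pairing}
\begin{equation}\label{eq0}
CH^i(X)\times CH^{d+1-i}(X\times B)\to \Pic(B),\qquad (\alpha,W)\mapsto W_*\alpha.
\end{equation}
One says that $\alpha$ is \emph{incidence equivalent to $0$} if $W_*\alpha=0$ for all $B$ and $W$. An algebraically trivial cycle in the kernel of the Abel-Jacobi map $\AJ$ has this property. As a generalisation of Abel's theorem, Griffiths \cite{griffiths} proposed the converse:

\begin{conj}[$G^i(X)$]
If $\alpha\in CH^i_\alg(X)$ is incidence equivalent to $0$, then $\AJ(\alpha)$ is torsion.
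\end{conj}

We show that \emph{this conjecture, for all $X$ and $i$, is equivalent to the standard conjectures over $\C$} (Theorem \ref{t3}). Thus we determine its exact strength; we neither prove nor disprove it.
\bigskip

The statement $G^i(X)$ is classical for $i=1,d$, and due to Murre for $i=2$ \cite{murre}. It follows from the generalised Hodge conjecture, and also from the Lefschetz standard conjecture for $X$. For these results, which rest on work of Griffiths, Lieberman \cite{lieb2}, H. Saito \cite{saito} and M\"uller-Stach \cite{ms}, we refer to Peters' recent survey \cite{peters}. All these implications go from the general conjectures on cycles towards $G^i(X)$, and we have not found a converse in the literature. Since $G^i(X)$ only concerns a Hodge structure of level $1$, one might have expected it to be much weaker than the standard conjectures. In fact, if $C$ is a single curve of positive genus, $G^{i+1}(X\times C)$ already implies that homological and numerical equivalence agree in codimension $i$ on $X$ (Corollary \ref{c1}).

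Proofs of Griffiths' conjecture have been announced in two preprints, for middle-dimensional cycles on varieties of odd dimension \cite{cc} and for varieties with $H^1\neq 0$ \cite{wang}; the problem is treated as open in \cite{peters}. We do not use these preprints. By Theorem \ref{t3}, each of the two special cases implies the standard conjectures in full, hence also the Hodge conjecture for abelian varieties.
\bigskip

The equivalence has a sharper form in bounded dimension. Saito \cite[Cor. (5.5)]{saito} reduced Griffiths' conjecture in codimension $\le i$ to varieties of dimension $2i-1$. We show that dimension $2i-2$ suffices, and that this one case also controls cycles of small \emph{dimension} on varieties of arbitrarily large dimension (Theorems \ref{t1} and \ref{t2}). For example, the first open case is that of curves on fourfolds: it implies the conjecture for $1$-cycles and for cycles of codimension $3$ on every variety. The case of surfaces on sixfolds implies the Lefschetz standard conjecture in degree $2$ for every variety, as well as the variational Hodge conjecture in codimension $2$.
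\bigskip

The tools are classical. Multiplying a cycle by a $0$-cycle of degree $0$ on a curve is a familiar device, see for instance \cite{rs}. The point here is that the resulting incidence divisors live on a product of two curves, where numerical and homological equivalence agree. Lemma \ref{l2} is Lieberman's argument \cite{lieb1}, run in both parities. Induction by pencils goes back to Lefschetz and, for the standard conjectures, to Grothendieck \cite{groth}; hypersurfaces containing a given cycle are used in a related way by Thomas \cite{thomas}. Section \ref{s4} contains degree-by-degree versions of arguments of Kleiman \cite{kleiman}, Smirnov \cite{smirnov} and Andr\'e \cite{andre}.

\subsection*{Contents} In Section \ref{s1} we introduce statements $P_n(X)$, which are Griffiths' conjecture for $n$ odd and the equality of homological and numerical equivalence for $n$ even. In Section \ref{s2} we pass from $P_n$ to $P_{n-1}$ by taking products with curves. In Section \ref{s3} we reduce $P_n$ to varieties of dimension $n+1$. The main results are deduced in Section \ref{s4}.

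\subsection*{Notation and conventions} Unless otherwise stated, varieties are smooth, projective and connected over $\C$, and $d=\dim X$. Cohomology is singular cohomology with rational coefficients, and $\langle,\rangle$ is the Poincar\'e pairing. We omit Tate twists; in particular, morphisms of Hodge structures are understood up to twist. A class or a linear map is \emph{algebraic} if it is induced by a cycle with rational coefficients. We use the same letter $L$ for an ample line bundle and for cup-product with its class.

\numberwithin{equation}{section}

\section{A cohomological reformulation}\label{s1}

\subsection{The algebraic part of cohomology} For an integer $n\ge 0$, write
\[n=2s-\epsilon,\qquad \epsilon\in\{0,1\}.\]
The letter $T$ will denote a smooth projective scheme of pure dimension $\epsilon$, not necessarily connected. A cycle $W\in CH^s(T\times X)_\Q$ induces a map $W_*:H^\epsilon(T)\to H^n(X)$.

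\begin{defn}\label{d1} Let $A^n(X)\subseteq H^n(X)$ be the sum of the images of these maps, for all $(T,W)$. We set $A_n(X)=A^{2d-n}(X)$. These groups are $0$ for $n\notin[0,2d]$.
\end{defn}

For $n$ even, $A^n(X)$ is the space of algebraic classes. In both parities, $A_n(X)$ is spanned by the classes $W_*a$, where $a\in H^\epsilon(T)$ and $W\subset T\times X$ is an integral subscheme of \emph{dimension} $s$.

\begin{lemma}\label{l1} a) $A^n(X)$ is a Hodge substructure of $H^n(X)$. An algebraic correspondence from $X$ to $Y$ sends $A^*(X)$ into $A^*(Y)$.\\
b) Let $\phi:H^\epsilon(T)\to H^n(X)$ be a morphism of Hodge structures with image in $A^n(X)$. Then its class in $H^\epsilon(T)\otimes H^n(X)$ is algebraic.\\
c) Every Hodge substructure of $A^n(X)$ is the image of such a $\phi$.
\end{lemma}

\begin{proof} a) is clear, by composition of correspondences. Since $H^n(X)$ is finite-dimensional, a disjoint union yields a single pair $(T',W)$ such that $W_*:H^\epsilon(T')\to A^n(X)$ is onto. Polarisable Hodge structures are semi-simple; this gives c), and shows that in b) we have $\phi=W_*\circ\phi'$ for a morphism $\phi':H^\epsilon(T)\to H^\epsilon(T')$. The class of $\phi'$ in $H^\epsilon(T)\otimes H^\epsilon(T')$ is algebraic, trivially if $\epsilon=0$ and by the Lefschetz $(1,1)$ theorem if $\epsilon=1$. Composing it with $W$ gives b).
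\end{proof}

\begin{defn}\label{d2} We consider the two statements
\begin{align*}
P^n(X):&\quad A^n(X)\cap A_n(X)^\perp=0,\\
P_n(X):&\quad A_n(X)\cap A^n(X)^\perp=0.
\end{align*}
\end{defn}

Thus $P_n(X)=P^{2d-n}(X)$. The statement $P^{2i}(X)$ (resp. $P_{2k}(X)$) says that homological and numerical equivalence agree for rational cycles of codimension $i$ (resp. of dimension $k$).

\subsection{Comparison with incidence equivalence} The following criterion is well known, cf. \cite{saito,peters}.

\begin{prop}\label{p1} $G^i(X)$ is equivalent to $P^{2i-1}(X)$. In other words, Griffiths' conjecture for $k$-cycles on $X$ is $P_{2k+1}(X)$.
\end{prop}

\begin{proof} As a real torus, the intermediate Jacobian $J^i(X)$ is the quotient of $H^{2i-1}(X,\R)$ by the image of $H^{2i-1}(X,\Z)$. The Abel-Jacobi maps commute with correspondences, and identify $\Pic^0(B)$ with $J^1(B)$ \cite[Ch. 12]{voisin}. Since $CH^i_\alg(X)$ is generated by the images of Jacobians of curves under correspondences, $J:=\AJ(CH^i_\alg(X))$ is the subtorus with Lie algebra $A^{2i-1}(X)_\R$. Moreover, $\alpha\in CH^i_\alg(X)$ is incidence equivalent to $0$ if and only if $\AJ(\alpha)$ lies in the closed subgroup
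\[K=\bigcap_{B,W}\ker\big(W_*:J\to \Pic^0(B)\big),\]
where $(B,W)$ is as in \eqref{eq0}. The compact Lie group $K$ is torsion if and only if its Lie algebra is $0$. This Lie algebra is $V_\R$, where $V\subseteq A^{2i-1}(X)$ is the common kernel of the maps $W_*:A^{2i-1}(X)\to H^1(B)$.

By duality, $V$ consists of the classes in $A^{2i-1}(X)$ which are orthogonal to all the spaces ${}^tW_*H^{2\dim B-1}(B)$. By the weak Lefschetz theorem, $H^{2\dim B-1}(B)$ is the Gysin image of the $H^1$ of a curve in $B$. So these spaces span $A_{2i-1}(X)$, and $V=A^{2i-1}(X)\cap A_{2i-1}(X)^\perp$.
\end{proof}

\section{Products with a curve}\label{s2}

The next proposition links the two parities.

\begin{prop}\label{p2} Let $n\ge 1$.\\
a) Suppose $n$ odd. If $P_n(X\times C)$ holds for one curve $C$ of genus $\ge 1$, then $P_{n-1}(X)$ holds.\\
b) Suppose $n$ even. If $P_n(X\times C)$ holds for all curves $C$, then $P_{n-1}(X)$ holds.
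\end{prop}

\begin{proof} a) Write $n=2s-1$. Let $z\in A_{n-1}(X)\cap A^{n-1}(X)^\perp$: it is the class of a numerically trivial $(s-1)$-cycle $Z$. Pick $a\neq 0$ in $H^1(C)$. The class $z\otimes a$ is the image of $a$ under the correspondence $Z\times\Delta_C$, hence lies in $A_n(X\times C)$. We claim that it is orthogonal to $A^n(X\times C)$.

Let $T$ be a curve, $W\in CH^s(T\times X\times C)_\Q$ and $b\in H^1(T)$. Write $p$ and $q$ for the projections of $T\times X\times C$ to $X$ and to $B=T\times C$. Consider the incidence divisor \eqref{eq0}
\[D=q_*(W\cdot p^*Z)\in \Pic(B)_\Q.\]
For any divisor $D'$ on the surface $B$, the cycle $p_*(W\cdot q^*D')$ has codimension $s-1$ on $X$, and the projection formula gives
\[\deg(D\cdot D')=\deg\big(Z\cdot p_*(W\cdot q^*D')\big)=0.\]
So $D$ is numerically trivial. Being a divisor, it has class $0$ in $H^2(B)$. By the projection formula again,
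\[\langle z\otimes a,W_*b\rangle=\pm\langle [D],b\otimes a\rangle=0,\]
which proves the claim. Now $P_n(X\times C)$ gives $z\otimes a=0$, hence $z=0$.

b) Suppose that the Hodge structure $V=A_{n-1}(X)\cap A^{n-1}(X)^\perp$ is nonzero. By Lemma \ref{l1} b) and c), there exist a connected curve $C$ and a nonzero algebraic class
\[\zeta\in H^1(C)\otimes V\subseteq H^{2d+2-n}(C\times X).\]
Thus $\zeta\in A_n(C\times X)$. For $w\in A^n(C\times X)$, the number $\langle\zeta,w\rangle$ only depends on the K\"unneth component of $w$ in $H^1(C)\otimes H^{n-1}(X)$. This component lies in $H^1(C)\otimes A^{n-1}(X)$ by Definition \ref{d1}, so $\langle\zeta,w\rangle=0$. This contradicts $P_n(C\times X)$.
\end{proof}

Taking $n=2(d-i)+1$ in a) and using Proposition \ref{p1}, we get

\begin{cor}\label{c1} If $G^{i+1}(X\times C)$ holds for one curve $C$ of genus $\ge 1$, then homological and numerical equivalence agree on $CH^i(X)_\Q$.\qed
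\end{cor}

\section{Reduction to the critical dimension}\label{s3}

\subsection{Hard Lefschetz for the algebraic part} Let $L$ be ample on $X$ and let $n\le d$. By the hard Lefschetz theorem and Lemma \ref{l1} a), $L^{d-n}$ embeds $A^n(X)$ into $A_n(X)$. Consider the statement
\[\Lambda_n(X,L):\quad L^{d-n}A^n(X)=A_n(X).\]
Equivalently, a class $x\in H^n(X)$ lies in $A^n(X)$ as soon as $L^{d-n}x\in A_n(X)$. This is trivially true for $n<0$ and for $n=d$.

\begin{lemma}\label{l2} a) If $n\le d$, $P_n(X)$ implies $\Lambda_n(X,L)$.\\
b) Let $n\ge 0$, and suppose that $\Lambda_m(X,L)$ holds for all $m\le\min(n,d)$. Then $P_m(X)$ holds for all $m\le n$, and $P^m(X)$ holds for all $m\le n+2$.
\end{lemma}

\begin{proof} a) $P_n(X)$ implies that $\dim A_n(X)\le \dim A^n(X)$.

b) Let first $m\le\min(n+2,d)$ and $x\in A^m(X)$. Write $x=x_0+Ly$ with $x_0$ primitive. Then
\[L^{d-m+2}y=L^{d-m+1}x\in A_{m-2}(X),\]
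so $y\in A^{m-2}(X)$ by $\Lambda_{m-2}(X,L)$. By induction, all terms of the Lefschetz decomposition of $x$ lie in $A^m(X)$. Hence $A^m(X)$ is stable under the involution $\sigma$ of $H^m(X)$ which is $(-1)^j$ on $L^jH^{m-2j}_{\mathrm{prim}}(X)$. By the Hodge-Riemann relations, the form
\[(x,y)\mapsto\langle L^{d-m}\sigma x,y\rangle\]
is, up to sign, a polarisation of $H^m(X)$. It is therefore non-degenerate on the Hodge substructure $A^m(X)$. This means that the Poincar\'e pairing between $L^{d-m}A^m(X)\subseteq A_m(X)$ and $A^m(X)$ is perfect. We get $P^m(X)$. If $m\le n$, the last inclusion is an equality and we also get $P_m(X)$.

If $d<m\le n+2$, then $m'=2d-m\le \min(m-2,d)\le\min(n,d)$. So $P^m(X)=P_{m'}(X)$ and $P_m(X)=P^{m'}(X)$ have just been proven.
\end{proof}

\subsection{Classes supported on hypersurfaces}

\begin{lemma}\label{l3} Suppose $d\ge n+2$. Let $Y_1,\dots,Y_r$ be divisors in $|L^{\otimes e}|$, where $e>0$, each with finitely many singular points. If $u\in H^n(X)$ vanishes on $X-\bigcup Y_j$, then $u\in LH^{n-2}(X)$.
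\end{lemma}

\begin{proof} By Bertini's theorem, there is a smooth very ample divisor $X'\subset X$ such that all $Y'_j=Y_j\cap X'$ are smooth divisors of $X'$. By \cite[Cor. 8.2.8]{hodge3}, the kernel of $H^n(X')\to H^n(X'-\bigcup Y'_j)$ is the sum of the images of the Gysin maps $H^{n-2}(Y'_j)\to H^n(X')$. As $\dim Y'_j=d-2>n-2$, two applications of the weak Lefschetz theorem show that $H^{n-2}(X)\to H^{n-2}(Y'_j)$ is onto. Hence $u_{|X'}=(Ly)_{|X'}$ for some $y\in H^{n-2}(X)$. Finally, $H^n(X)\to H^n(X')$ is injective.
\end{proof}

\subsection{The induction step}

\begin{prop}\label{p3} Let $n\ge 0$ and $d\ge n+2$. Suppose that $\Lambda_n$ holds for all polarised varieties of dimension $d-1$, and that $\Lambda_{n-2}$ holds for all polarised varieties of dimension $d$. Then $\Lambda_n$ holds for all polarised varieties of dimension $d$.
\end{prop}

\begin{proof} Let $(X,L)$ be of dimension $d$, and write $n=2s-\epsilon$ as before. Note that
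\begin{equation}\label{eq1}
2s-2<n,\qquad d\ge 2s+1.
\end{equation}
Let $W\subset T\times X$ be integral of dimension $s$. We must show that the morphism of Hodge structures
\[\phi=(L^{d-n})^{-1}\circ W_*:H^\epsilon(T)\to H^n(X)\]
has its image in $A^n(X)$. Let $S$ be the (possibly singular) image of $W$ in $X$. Via Poincar\'e duality, $W_*$ factors through $H_n(S)$. By \eqref{eq1} this group is $0$ if $\dim S<s$, so we may assume $\dim S=s$. We proceed in five steps.

\subsubsection*{Step 1} \emph{We may assume $S$ smooth.} By embedded resolution \cite{hironaka}, there is a composition of blow-ups $\pi:\tilde X\to X$, with smooth centres lying over the singular locus $\Sigma$ of $S$, such that the strict transform of $S$ is smooth. Let $\tilde W\subset T\times\tilde X$ be the strict transform of $W$, so that $W_*=\pi_*\tilde W_*$. There is an ample class $\tilde L=c\,\pi^*L-E$, where $c>0$ and $E$ is a divisor supported on $\pi^{-1}(\Sigma)$.

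Let $a\in H^\epsilon(T)$. Granting the smooth case, we have $\tilde W_*a=\tilde L^{d-n}\tilde x$ with $\tilde x\in A^n(\tilde X)$. Expanding, we get
\[W_*a=c^{d-n}L^{d-n}\pi_*\tilde x+\pi_*(E\cdot v)\]
for some class $v$. The last term comes from $H_n(\Sigma)$, which is $0$ by \eqref{eq1}. Hence $\phi(a)=c^{d-n}\pi_*\tilde x\in A^n(X)$.

\subsubsection*{Step 2} \emph{A pencil through $S$.} Let $\sI$ be the ideal sheaf of $S$. Choose $e=e_1+e_2$, with $e_1,e_2>0$, such that $\sI\otimes L^{\otimes e_1}$ is globally generated and $L^{\otimes e_2}$ is very ample. Let $\P^r$ be the linear system of divisors in $|L^{\otimes e}|$ containing $S$. To be singular at a given point imposes $d+1$ independent conditions on a member of $\P^r$ if the point is outside $S$, and $d-s$ conditions if it is on $S$. So the set of pairs consisting of a member and one of its singular points has dimension at most
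\[\max(r-1,\ r-d+2s)=r-1,\]
by \eqref{eq1}. The inverse image in this set of a general line of $\P^r$ is therefore finite. We obtain a pencil $(Y_t)_{t\in\P^1}$ of divisors containing $S$, each with finitely many singular points, and smooth for $t$ in a dense affine open subset $U\subset\P^1$.

The smooth members are connected, so the pencil has no fixed component. Let $\sY$ be a projective desingularisation of its total space which is an isomorphism over $U$. We have a birational morphism $\rho:\sY\to X$ and a morphism $f:\sY\to\P^1$, smooth over $U$ with fibres $Y_t$. Set $\sY_U=f^{-1}(U)$.

\subsubsection*{Step 3} \emph{Restriction to the smooth members.} Let $t\in U$ and let $\iota:Y_t\inj X$ be the inclusion. As $W\subset T\times Y_t$, we have $W_*a=\iota_*z_t$ with $z_t\in A_n(Y_t)$. By hypothesis, $z_t=L^{d-1-n}x_t$ with $x_t\in A^n(Y_t)$. Since $n<d-1$, the weak Lefschetz theorem gives $x_t=\iota^*x$ for some $x\in H^n(X)$. Then $W_*a=eL^{d-n}x$, whence
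\[\iota^*\phi(a)=ex_t\in A^n(Y_t).\]
Let $\xi\in H^\epsilon(T)\otimes H^n(X)$ be the class of $\phi$. By Lemma \ref{l1} b), its restriction $\xi_t$ to $T\times Y_t$ is algebraic for every $t\in U$.

\subsubsection*{Step 4} \emph{Spreading out.} The relative Hilbert scheme of $T\times\sY_U$ over $U$ has countably many components, and $U(\C)$ is uncountable. Hence there exist a smooth connected curve $U'$ dominating $U$ and a $\Q$-linear combination of $U'$-flat subschemes of $T\times \sY_U\times_UU'$ whose class on one fibre is the restriction of $\xi$. By parallel transport, this holds on all fibres. After shrinking, $U'$ is finite \'etale over an open subset of $U$. Push this cycle forward, divide by the degree and take the closure: we get
\[w\in CH^s(T\times\sY)_\Q\]
whose class restricts to $\xi_t$ for general $t$, hence for all $t\in U$. So the class
\[\delta=\rho^*\phi(a)-w_*a\in H^n(\sY)\]
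vanishes on $Y_t$ for $t\in U$.

We claim that $\delta$ vanishes on $\sY_U$. By the weak Lefschetz theorem, $R^{n-1}f_*\Q$ is constant on $U$, with fibre $H^{n-1}(X)$. As $U$ is an affine curve, the Leray spectral sequence gives an exact sequence
\[H^1(U)\otimes H^{n-1}(X)\to H^n(\sY_U)\to H^n(Y_t).\]
The first map is a cup-product, hence a morphism of mixed Hodge structures. Its source is pure of weight $n+1$, because $U$ is open in $\P^1$. On the other hand, the image of $H^n(\sY)$ in $H^n(\sY_U)$ is pure of weight $n$. The two images therefore meet in $0$, which proves the claim.

\subsubsection*{Step 5} \emph{Conclusion.} By Step 4, $\rho_*\delta$ is supported on the finitely many $Y_t$ with $t\notin U$. By Lemma \ref{l3}, $\rho_*\delta=Ly$ with $y\in H^{n-2}(X)$. Since $\rho_*\rho^*=1$, we get
\[\phi(a)=x_1+Ly,\qquad x_1=\rho_*w_*a\in A^n(X).\]
Then
\[L^{d-n+2}y=L\big(W_*a-L^{d-n}x_1\big)\in A_{n-2}(X),\]
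so $y\in A^{n-2}(X)$ by $\Lambda_{n-2}(X,L)$. Thus $\phi(a)\in A^n(X)$.
\end{proof}

\subsection{The reduction theorem}

\begin{thm}\label{t1} For any $n\ge 0$, the following are equivalent:
\begin{thlist}
\item $P_n(X)$ holds for all $X$ of dimension $n+1$.
\item $P_m(X)$ holds for all $X$ and all $m\le n$.
\item $P^m(X)$ holds for all $X$ and all $m\le n+2$.
\item $\Lambda_m(X,L)$ holds for all $(X,L)$ and all $m\le\min(n,\dim X)$.
\end{thlist}
\end{thm}

\begin{proof} By Lemma \ref{l2} b), (iv) implies (ii) and (iii). Each of these implies (i), since $P_n(X)=P^{n+2}(X)$ when $\dim X=n+1$.

We prove (i) $\Rightarrow$ (iv) by induction on $n$. For $n=0$, (iv) is trivial. Let $n>0$. By Proposition \ref{p2}, (i) for $n$ implies (i) for $n-1$, hence $\Lambda_m$ for all varieties and all $m<n$. It remains to prove $\Lambda_n(X,L)$ for $d\ge n$. This is trivial for $d=n$, and follows from Lemma \ref{l2} a) for $d=n+1$. For $d\ge n+2$ it follows from Proposition \ref{p3}, by induction on $d$.
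\end{proof}

\begin{rque}\label{r1} These conditions are satisfied for $n\le 2$. Indeed $A^1(X)=H^1(X)$, as one sees by restricting the Poincar\'e bundle to a curve generating $\Pic^0(X)$, and $A^2(X)$ is the space of Hodge classes; so (iv) holds. Condition (iii) then gives back the theorems of Murre ($P^3$) and Lieberman ($P^4$) on cycles of codimension $2$.
\end{rque}

\section{Comparison with the standard conjectures}\label{s4}

\subsection{The Lefschetz standard conjecture} For $j\le d$, the \emph{Lefschetz standard conjecture in degree $j$} asserts that the inverse of $L^{d-j}:H^j(X)\to H^{2d-j}(X)$ is algebraic.

\begin{prop}\label{p4} If $P_{2j}(X\times X)$ holds for all $j\le k$, then $X$ satisfies the Lefschetz standard conjecture in all degrees $j\le\min(k,d)$.
\end{prop}

\begin{proof} Let $\pi^j$ be the projector of $H^*(X)$ onto $H^j(X)$. We prove the statement by induction on $j$, together with the algebraicity of $\pi^j$ and of its transpose $\pi^{2d-j}$. By induction, the operator
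\[\lambda=\Big(1-\sum_{l<j}\pi^{2d-l}\Big)\circ L^{d-j}\circ\Big(1-\sum_{l<j}\pi^{l}\Big)\]
is the class of a $j$-cycle on $X\times X$. It acts as $L^{d-j}$ on $H^j(X)$, and as $0$ in the other degrees.

Let $\sE$ be the algebra of endomorphisms of $H^j(X)$ induced by algebraic correspondences of degree $0$. Let $I\subseteq \sE$ be the subspace formed by the restrictions of the $\theta\circ\lambda$, for $\theta\in A^{2j}(X\times X)$. If a correspondence $u$ induces a nonzero element of $\sE$, then $\lambda\circ u$ is a nonzero element of $A_{2j}(X\times X)$. By $P_{2j}(X\times X)$ and the Lefschetz trace formula, there exists $\theta$ such that
\[\Tr\big(\theta\circ\lambda\circ u\mid H^j(X)\big)=\pm\langle\lambda\circ u,{}^t\theta\rangle\neq 0.\]
So the trace pairing embeds $\sE$ into the dual of $I$, which forces $I=\sE$. In particular, $\theta\circ\lambda$ is the identity on $H^j(X)$ for some $\theta$. This $\theta$ inverts $L^{d-j}$, and $\pi^j=\theta\circ\lambda$.
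\end{proof}

\subsection{Variation in families}

\begin{prop}\label{p5} Suppose that the conditions of Theorem \ref{t1} hold for $n$, and let $m\le n$. Let $f:\sX\to B$ be a smooth projective morphism of smooth connected quasi-projective varieties, with connected fibres, and let $\xi$ be a global section of $R^mf_*\Q$. If $\xi_b\in A^m(\sX_b)$ for one $b\in B(\C)$, then this holds for all $b$.
\end{prop}

For $m=2i$, this is the variational Hodge conjecture in codimension $i$.

\begin{proof} By $P_m$ and $P^m$, we have $H^m(X)=A^m(X)\oplus A_m(X)^\perp$ for every $X$. Pull-backs respect both summands, since pull-backs preserve $A^m$ and push-forwards preserve $A_m$. Let $\bar\sX$ be a smooth projective compactification of $\sX$. By the global invariant cycle theorem \cite[Th. 4.1.1]{hodge2}, $\xi$ comes from a class $x\in H^m(\bar\sX)$. Let $x'$ be the component of $x$ in $A^m(\bar\sX)$. If $\xi_b\in A^m(\sX_b)$, then $x'$ restricts to $\xi_b$ on $\sX_b$. As $B$ is connected, $x'$ induces $\xi$ on every fibre.
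\end{proof}

\subsection{The main results}

\begin{thm}\label{t2} Let $k\ge 1$.\\
a) Suppose that Griffiths' conjecture holds for $k$-cycles on all varieties of dimension $2k+2$. Then, for varieties of any dimension,
\begin{thlist}
\item Griffiths' conjecture holds for cycles of dimension $\le k$ and for cycles of codimension $\le k+2$;
\item homological and numerical equivalence agree for rational cycles of dimension $\le k$ and for those of codimension $\le k+1$;
\item the Lefschetz standard conjecture holds in degrees $\le k$;
\item the variational Hodge conjecture holds in codimension $\le k$.
\end{thlist}
b) The hypothesis of a) is satisfied if homological and numerical equivalence agree for rational $(k+1)$-cycles on all varieties of dimension $2k+3$.
\end{thm}

\begin{proof} By Proposition \ref{p1}, the hypothesis of a) is Condition (i) of Theorem \ref{t1} for $n=2k+1$. So $P_m$ holds universally for $m\le 2k+1$, and $P^m$ for $m\le 2k+3$. The odd values of $m$ give (i) and the even values give (ii). Then (iii) and (iv) follow from Propositions \ref{p4} and \ref{p5}. Part b) is Proposition \ref{p2} b) with $n=2k+2$.
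\end{proof}

\begin{thm}\label{t3} The following statements on smooth projective complex varieties are equivalent:
\begin{thlist}
\item Griffiths' conjecture holds for all varieties.
\item It holds for all varieties $X$ such that $H^1(X)\neq 0$.
\item For every $d\ge 1$, it holds for $d$-cycles on the blow-ups of $\P^{2d+1}$ along smooth subvarieties of dimension $d$.
\item Homological and numerical equivalence agree for rational cycles on all varieties.
\item The Lefschetz standard conjecture holds for all varieties, in all degrees.
\end{thlist}
\end{thm}

\begin{proof} Clearly (i) implies (ii) and (iii). We have (ii) $\Rightarrow$ (iv) by Corollary \ref{c1}, and (iv) $\Rightarrow$ (v) by Proposition \ref{p4}. By Lemma \ref{l1} a), (v) implies all the statements $\Lambda_m(X,L)$, hence (i) by Lemma \ref{l2} b) and Proposition \ref{p1}.

Finally, assume (iii) and let $X$ be of dimension $d\ge 1$. Embed $X$ in $\P^{2d+1}$, and let $R$ be the blow-up along $X$. By Proposition \ref{p1}, $P^{2d+1}(R)$ holds. The blow-up formula \cite[Th. 7.31]{voisin} gives an isomorphism
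\[\bigoplus_{i=1}^{d}H^{2i-1}(X)\xrightarrow{\ \sim\ } H^{2d+1}(R)\]
whose components $u_i$ are algebraic. Applying Lemma \ref{l1} a) to $u_i$ and to its transpose, we see that $u_i$ sends $A^{2i-1}(X)\cap A_{2i-1}(X)^\perp$ into $A^{2d+1}(R)\cap A_{2d+1}(R)^\perp=0$. As $u_i$ is injective, $P^{2i-1}(X)$ holds for all $i$, which is (i).
\end{proof}

Over $\C$, (iv) and (v) imply all the standard conjectures \cite{kleiman}. Moreover, Hodge classes on abelian varieties are motivated \cite[Th. 0.6.2]{andre}, hence algebraic under (v). Therefore:

\begin{cor} Griffiths' conjecture implies the Hodge conjecture for all complex abelian varieties.\qed
\end{cor}

\subsection{Complements} The torsion allowed in $G^i(X)$ cannot be bounded, even on threefolds, where the conjecture is true.

\begin{ex} Let $E$ be an elliptic curve and $N\ge 1$. Let $(S,h)$ be a primitively polarised K3 surface of degree $2N$, very general with respect to $E$, and let $X=S\times E$. Then
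\begin{equation}\label{eq2}
A^3(X)=h\otimes H^1(E).
\end{equation}
Indeed, $H^3(X)=H^2(S)\otimes H^1(E)$, and the inclusion $\supseteq$ is clear. Let $v=t_1\otimes a_1+t_2\otimes a_2$ be a nonzero class in $h^\perp\otimes H^1(E)$, where $(a_1,a_2)$ is a basis of $H^1(E)$. If $v\in A^3(X)$, it is orthogonal to $H^{3,0}(X)$. So the period of $S$ is orthogonal to $c_1t_1+c_2t_2$, where $c_j=\langle a_j,\omega\rangle$ for a generator $\omega$ of $H^{1,0}(E)$. This vector is nonzero, as $c_1,c_2$ are linearly independent over $\R$. By the local Torelli theorem, a very general $S$ satisfies none of these countably many conditions.

Let $e\in E$ be of order $2N$, represented by $a/2N$ with $a\in H^1(E,\Z)$, and let $\alpha=h\times([e]-[0])\in CH^2_\alg(X)$. Since $h$ is primitive, $\AJ(\alpha)=h\otimes a/2N$ has order $2N$. On the other hand, let $(B,W)$ be as in \eqref{eq0} and $b\in H^{2\dim B-1}(B,\Z)$. By \eqref{eq2}, ${}^tW_*b\in h\otimes H^1(E,\Z)$, so $\langle W_*(h\otimes a),b\rangle\in 2N\Z$. By Poincar\'e duality, $W_*(h\otimes a)$ is divisible by $2N$ in $H^1(B,\Z)$, that is, $W_*\alpha=0$. Thus $\alpha$ is incidence equivalent to $0$.
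\end{ex}

By Remark \ref{r1}, the first unknown case of Theorem \ref{t1} is $n=3$, namely Griffiths' conjecture for curves on fourfolds.

\begin{qn} Does it imply the case $n=4$, that is, the equality of homological and numerical equivalence for surfaces on fivefolds?
\end{qn}

\end{document}
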